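\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\pfof}[1]{\medskip\noindent{\bf Proof of #1.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{The discrete Pompeiu problem and the finite Steinhaus problem
on spheres and hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
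\maketitle

\begin{abstract}
Let $K$ be a finite subset of the sphere $\Sp^d$ or of the hyperbolic space
$\Hy^d$ $(d\ge 2)$ that has at least two points and is not an antipodal pair.
We show that no set, measurable or not, meets every congruent copy of $K$ in
exactly one point. This solves the finite Steinhaus problem in these spaces.
The Kochen--Specker theorem is the special case when $K$ is an orthonormal
basis. We prove the same in complex projective spaces. We also solve the
discrete Pompeiu problem for bounded functions: a nonzero bounded function
whose sum over every congruent copy of $K$ is zero never exists on $\Hy^d$, and
it exists on $\Sp^d$ only if some spherical harmonic has this property. In
contrast with the Euclidean case, boundedness cannot be omitted, even for sets
of four points.
\end{abstract}

\section{Introduction}\label{s1}

The Pompeiu problem asks whether a function is determined by its integrals over
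the congruent copies of a given set. (See \cite{Z} for the history, and
\cite{BZ} for spaces of constant curvature.) In the discrete form of the
problem the set is finite, the integrals are sums, and the function need not be
continuous or even measurable.

Let $X$ be the Euclidean space $\R^d$, the sphere $\Sp^d$ or the hyperbolic
space $\Hy^d$, where $d\ge 2$. Let $G$ be the group of rigid motions, that is,
orientation preserving isometries, of $X$. Given a set
$K=\{a_1,\dots,a_n\}\subset X$ of $n\ge 1$ points and nonzero complex weights
$c_1,\dots,c_n$, we consider the functions $f\colon X\to\C$ satisfying
\begin{equation}\label{e1}
\sum_{j=1}^n c_j f(\sigma a_j)=0\qquad(\sigma\in G).
\end{equation}
The set $K$ has the {\it discrete Pompeiu property} if \eqref{e1} with
$c_1=\dots=c_n=1$ implies $f\equiv 0$. It has the {\it weighted discrete
Pompeiu property} if this holds for all weights with $\sum c_j\ne 0$. Both
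notions can also be restricted to bounded functions.

A set $S\subset X$ is a {\it Steinhaus set for $K$} if $|S\cap\sigma K|=1$ for
every $\sigma\in G$. In that case $1_S-1/n$ is a bounded solution of
\eqref{e1} with unit weights. The {\it finite Steinhaus problem}, due to
S.~Jackson, asks if such a set can exist when $n\ge 2$; see \cite{GMW}. For
infinite $K$ it can: Jackson and Mauldin \cite{JM} constructed a Steinhaus set
for $\mathbb Z^2$.

In the Euclidean case both problems are solved. Kiss, Laczkovich and Vincze
\cite{KLV} proved the discrete Pompeiu property of parallelograms and of some
other planar sets, and asked if all finite sets have it. Kiss and Laczkovich
\cite{KL} then showed that every finite subset of $\R^d$ has the weighted
discrete Pompeiu property, and hence has no Steinhaus set if $n\ge 2$. These
proofs rest on spectral analysis on the group of translations, which has no
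counterpart on $\Sp^d$ or $\Hy^d$.

On the sphere, particular cases of the Steinhaus problem have been studied in
quantum theory. The theorem of Kochen and Specker \cite{KS}, which also follows
from Gleason's theorem \cite{Gl}, says that there is no Steinhaus set for an
orthonormal basis in $\Sp^2$. Cabello's theorem for a single qubit \cite{Ca}
corresponds to the vertices of a cube. Caves, Fuchs, Manne and Renes
\cite{CFMR} considered general finite subsets of $\Sp^2$, but they assumed that
$f$ is continuous. We know of no earlier result for general $K$ on $\Sp^d$ or
$\Hy^d$ that is free of regularity assumptions.

In this paper we solve the finite Steinhaus problem in these spaces. We show
that {\it a finite subset of $\Sp^d$ or $\Hy^d$ with at least two points has no
Steinhaus set, unless it is a pair of antipodal points}
(Corollary \ref{c1}). More generally, we determine the solutions of
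\eqref{e1} with finite range when $\sum c_j\ne 0$ (Theorem \ref{t3}). We also
show that {\it no finite subset of the complex projective space $\CP^d$
$(d\ge 2)$ with at least two points has a Steinhaus set} (Theorem \ref{t4}).
Thus the Kochen--Specker theorem does not depend on orthogonality: it holds for
every finite configuration of states.

We also solve the discrete Pompeiu problem for bounded functions
(Theorem \ref{t2}). {\it Every finite subset of $\Hy^d$ has the weighted
discrete Pompeiu property for bounded functions. On $\Sp^d$, equation
\eqref{e1} has a nonzero bounded solution if and only if it is solved by a
nonzero spherical harmonic.}

All these results depend on a reduction that holds for arbitrary functions:
an equation \eqref{e1} implies a similar equation whose points lie on one
geodesic (Theorem \ref{t1}). For collinear points, averaging over the rotations
about an axis leads to a classical functional equation whose bounded solutions
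are polynomials.

Two questions remain. Is every bounded solution of \eqref{e1} on $\Sp^d$ a
polynomial, if the weights are neither an even nor an odd function on the
sphere? This would extend Gleason's theorem in full. Which finite sets have the
discrete Pompeiu property for unbounded functions? We do not settle either of
them. The next proposition shows that the answer to the second question is
neither that of the Euclidean case nor that of the bounded case. In particular,
the question of \cite{KLV} about four-point sets has a negative answer in the
hyperbolic plane.

\begin{proposition}\label{p1}
In $\Sp^d$ and in $\Hy^d$ there is a set of four points that has the discrete
Pompeiu property for bounded functions, but not for arbitrary functions.
\end{proposition}

\pf We use the models in $\R^{d+1}$ described in Section \ref{s2}. Put
$\iota=i$ for the sphere and $\iota=1$ for the hyperbolic space. Then
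$$p(t)=\Big(\frac{t+t^{-1}}{2},\frac{t-t^{-1}}{2\iota},0,\dots,0\Big)\in X$$
for $|t|=1$ in the first case, and for $t>0$ in the second. Take two such
numbers $t_1,t_2$ that are algebraically independent over $\Q$, and let
$K=\{p(1),p(t_1),p(t_2),p(t_1t_2)\}$. There is a field automorphism $\tau$ of
$\C$ with $\tau(t_1)=-1/t_1$ and $\tau(t_2)=-t_2$. Put $f(x)=x_0\,\tau(x_0)$.

For every $\sigma\in G$ the zeroth coordinate of $\sigma p(t)$ has the form
$At+B/t$. Hence $f(\sigma p(t))$ is a linear combination of the four
multiplicative functions $(t\,\tau(t))^{\pm1}$ and $(t/\tau(t))^{\pm1}$. If $m$
is any of them, then
$$m(1)+m(t_1)+m(t_2)+m(t_1t_2)=(1+m(t_1))(1+m(t_2))=0.$$
So the nonzero function $f$ has sum zero on every $\sigma K$.

On the sphere, the sum over $K$ of the harmonic polynomial $(x_0+ix_1)^l$ is
$(1+t_1^l)(1+t_2^l)\ne 0$ for every $l\ge 0$. The statement on bounded
functions therefore follows in both spaces from Theorem \ref{t2}. \eop

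\section{Preliminaries: geodesics, invariant means and exponentials}\label{s2}

From now on $X$ is $\Sp^d$ or $\Hy^d$, and we put $\kappa=1$ or $\kappa=-1$,
respectively. Let
$$\ip xy=x_0y_0+\kappa(x_1y_1+\dots+x_dy_d)\qquad(x,y\in\R^{d+1}).$$
Then $X=\{x\colon\ip xx=1\}$, with the extra condition $x_0>0$ if $\kappa=-1$,
and the isometries of $X$ are linear. Two points of $X$ are {\it independent}
if they are distinct and not antipodal. A {\it frame} is a pair $(x,u)$ with
$x\in X$, $\ip xu=0$ and $\ip uu=\kappa$. The group $G$ is transitive on frames.
The points of $X$ of the form $Cx+Su$ $(C,S\in\R)$ constitute a geodesic.

For a function $f$ on $\Sp^d$ and $\varepsilon=\pm1$ we put
$f_\varepsilon(x)=(f(x)+\varepsilon f(-x))/2$. Thus $f_+$ and $f_-$ are the
even and odd parts of $f$. On $\Hy^d$ we only allow $\varepsilon=1$, we put
$f_+=f$, and all terms referring to antipodal points are to be omitted. We
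regard the weights as a function $c$ on $X$, with $c(a_j)=c_j$ and $c=0$
outside $K$.

Every Abelian group $R$, with the discrete topology, is amenable. We use this
in two forms. First, for any $t_1,\dots,t_r\in R$ and $\theta>0$ there is a
finite nonempty $\Phi\subset R$ such that
$|\Phi\,\triangle\,\Phi t_i|\le\theta|\Phi|$ for every $i$. Second, there is an
{\it invariant mean}: a positive, translation invariant linear functional $\M$
on the bounded functions on $R$ with $\M1=1$. If $R\subset G$ and $f$ is
bounded, we write
$$f^R(x)=\M_{t\in R}\,f(tx).$$
Any invariant mean may be used. The function $f^R$ is $R$-invariant, it agrees
with $f$ at the fixed points of $R$, and it satisfies \eqref{e1} if $f$ does.

Let $\Pi\subset\R^{d+1}$ be a two-dimensional subspace on which
$\kappa\ip{\cdot}{\cdot}$ is positive definite. The rotations of $\Pi$,
extended by the identity on $\Pi^\perp$, form an Abelian subgroup $R_\Pi$ of
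$G$, which we call a {\it rotation group}. Every point of $X$ is fixed by some
rotation group.

Now let $d=2$, and let $L$ be the geodesic $x_2=0$. Put
$\zeta^\pm(x)=x_0\pm\iota x_1$, with $\iota$ as in Proposition \ref{p1}. Let
$T$ be the unit circle if $\kappa=1$, and the multiplicative group of positive
reals if $\kappa=-1$. We let $t\in T$ act on $X$ by multiplying $\zeta^\pm$ by
$t^{\pm1}$ and keeping $x_2$ fixed. This identifies $T$ with the group of
translations along $L$. Its orbits are the level sets of $x_2$. Its only fixed
points are the {\it poles} $(0,0,\pm1)$ of the sphere. On the sphere,
$-1\in T$ acts on $L$ as the antipodal map. If $s$ is the reflection
$x_1\mapsto-x_1$ and $x$ is not a pole, then
\begin{equation}\label{e2}
sx=\lambda(x)\,x,\qquad\text{where }\ \lambda(x)=\zeta^-(x)/\zeta^+(x)\in T.
\end{equation}

We shall use one exponential on $T$ for each $\varepsilon$. The torsion
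subgroup $T_1$ of $T$ is divisible, so $T=T_1\times T_0$, where $T_0$ is torsion
free. Let $\omega\colon T_1\to\C^*$ be the trivial character if
$\varepsilon=1$, and the inclusion if $\varepsilon=-1$. Let $\F$ be the field of
fractions of the group algebra $\C[T_0]$, and define
$$\chi\colon T\to\F^*,\qquad\chi(t_1t_0)=\omega(t_1)\,[t_0]\quad
(t_1\in T_1,\ t_0\in T_0).$$
Then {\it $\chi$ maps multiplicatively independent elements of $T$ to
algebraically independent elements of $\F$}. On the sphere we have
$\chi(-1)=\varepsilon$.

Let $T$ act on a set $W$. We say that $u\colon W\to\F$ is a {\it
$\chi$-function} if $u(tx)=\chi(t)u(x)$ for every $t\in T$ and $x\in W$. The
following lemma takes the place of spectral analysis.

\begin{lemma}\label{l1}
Consider a $T$-invariant system of homogeneous linear equations with complex
coefficients, each involving finitely many values of an unknown function on
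$W$. Let $w\in W$, and suppose that every $\chi$-function solving the system
vanishes at $w$. Then there are complex numbers $\alpha_t$ $(t\in T)$, all but
finitely many of them zero, such that
$$\sum_{t\in T}\alpha_tf(tw)=0$$
for every solution $f\colon W\to\C$, and
$\alpha_t+\varepsilon\alpha_{-t}\ne0$ for some $t$.
\end{lemma}

\pf Let $V$ be the complex vector space with basis $W$, factored by the left
hand sides of the equations. It is a module over $\mathcal R=\C[T]$. Extend
$\chi$ to a ring homomorphism $\mathcal R\to\F$. Its kernel $\mathfrak p$ is a
prime ideal, generated by the elements $[t]-\omega(t)$ $(t\in T_1)$. If $t$ has
order $r$, then $[t]-\omega(t)$ is annihilated by
$\sum_{i=0}^{r-1}\omega(t)^{-i}[t^i]$, which is not in $\mathfrak p$. Hence the
localization $\mathcal R_{\mathfrak p}$ is the field $\F$, and
$V_{\mathfrak p}$ is a vector space over $\F$ on which $t$ acts as the scalar
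$\chi(t)$.

Every $\F$-linear functional on $V_{\mathfrak p}$ gives a $\chi$-function
solving the system. Therefore the image of $w$ in $V_{\mathfrak p}$ is zero.
That is, $\alpha w=0$ in $V$ for some
$\alpha=\sum\alpha_t[t]\notin\mathfrak p$. This is the required equation.
Since $\chi(\alpha)\ne0$, the numbers $\alpha_t+\varepsilon\alpha_{-t}$ cannot
all vanish. \eop

\section{Reduction to collinear sets}\label{s3}

We call a function $f\colon X\to\C$ {\it recurrent} if there are pairwise
independent points $b_1,\dots,b_m$ $(m\ge1)$ lying on one geodesic, and nonzero
complex numbers $\beta_1,\dots,\beta_m$, such that
\begin{equation}\label{e3}
\sum_{k=1}^m\beta_kf(\sigma b_k)=0\qquad(\sigma\in G).
\end{equation}

\begin{theorem}\label{t1}
Suppose that $c_\varepsilon\not\equiv0$. Then $f_\varepsilon$ is recurrent for
every solution $f$ of \eqref{e1}.
\end{theorem}

The main step is the following statement. Until its proof is complete we
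assume that $d=2$, and that $a_1,\dots,a_n$ are pairwise independent.

\begin{lemma}\label{l2}
If $u_1,\dots,u_n\colon X\to\F$ are $\chi$-functions and
\begin{equation}\label{e4}
\sum_{j=1}^nu_j(\sigma a_j)=0\qquad(\sigma\in G),
\end{equation}
then each $u_j$ is identically zero.
\end{lemma}

We shall construct a finite configuration on which \eqref{e4} is heavily
overdetermined, and which almost coincides with a second such configuration of
the opposite orientation. By \eqref{e2}, the equations of the second
configuration involve algebraically independent coefficients. This will force
the functions to vanish.

For a finite set $A$ of isometries we put
$$Z(A)=\{(j,ga_j)\colon g\in A,\ 1\le j\le n\}.$$
The {\it label} of $(j,x)\in Z(A)$ is $j$, and its {\it degree} is the number of
those $g\in A$ for which $ga_j=x$. We say that $A$ is {\it $N$-dense} if it is
nonempty and all degrees are at least $N$. The use of rotated copies in the next
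lemma is in the spirit of the constructions of repeated distances on the sphere
in \cite{EHP} and \cite{SV}.

\begin{lemma}\label{l3}
For every $N$ there are an $N$-dense set $A^+$ of rigid motions and an
$N$-dense set $A^-$ of orientation reversing isometries such that, for every
$j$, the set $Z(A^+)$ has more than $N\,|Z(A^+)\,\triangle\,Z(A^-)|$ elements
with label $j$.
\end{lemma}

\pf Let $A$ be a finite nonempty set of isometries, and let $\theta>0$. Choose a
point $e\in X$ that is independent of all the points $ga_j$, and for which the
points $g^{-1}e$ $(g\in A)$ are distinct. Let $R$ be the group of rotations
about $e$, and let $\rho$ be the reflection in a geodesic through $e$. For every
$z=(j,x)\in Z(A)$ there is a $t_z\in R$ with $\rho x=t_zx$. Take a finite
nonempty $\Phi\subset R$ such that
$|\Phi\,\triangle\,\Phi t_z|\le\theta|\Phi|$ for every $z$. Now $Z(\Phi A)$ is
the union of the sets $\{j\}\times\Phi x$, and $Z(\Phi\rho A)$ is the union of
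the sets $\{j\}\times\Phi t_zx$. Hence
\begin{equation}\label{e5}
|Z(\Phi A)|\le|\Phi|\,|Z(A)|,\qquad
|Z(\Phi A)\,\triangle\,Z(\Phi\rho A)|\le\theta\,|\Phi|\,|Z(A)|.
\end{equation}

Take $\theta=1/2$ and $A'=\Phi A\cup\Phi\rho A$. Since the points $g^{-1}e$ are
distinct, $|A'|=2|\Phi||A|$. By \eqref{e5}, $|Z(A')|\le\frac32|\Phi||Z(A)|$. So
passing from $A$ to $A'$ multiplies the ratio $|A|/|Z(A)|$ by at least $4/3$.
Repeating this step, we reach a set for which the ratio exceeds $2N$. We keep
its larger orientation class and, if necessary, multiply it from the left by a
reflection. We obtain a set $A\subset G$ with $|A|>N|Z(A)|$.

As long as some $(j,x)$ has degree less than $N$, delete from $A$ all $g$ with
$ga_j=x$. At most $N|Z(A)|$ elements are deleted in total, so we end with an
$N$-dense set $B\subset G$.

Finally, apply the construction to $B$ with $\theta<1/(N|Z(B)|)$, and put
$A^+=\Phi B$ and $A^-=\Phi\rho B$. These sets are unions of left translates of
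$B$, so they are $N$-dense. Each label occurs at least $|\Phi|$ times in
$Z(A^+)$, while $N|Z(A^+)\,\triangle\,Z(A^-)|<|\Phi|$ by \eqref{e5}. \eop

The next lemma is an instance of the trace method for bounding the rank of a
design matrix; see \cite{BDWY}.

\begin{lemma}\label{l4}
Let $A$ be an $N$-dense set of isometries of the same orientation, and let
$Y\subset Z(A)$. The functions $v\colon Z(A)\to\Q$ that vanish outside $Y$ and
satisfy $\sum_jv(j,ga_j)=0$ for every $g\in A$ form a space of dimension at most
$n|Y|/N$.
\end{lemma}

\pf The space in question is the kernel of the $A\times Y$ incidence matrix $J$.
Let $D$ be the diagonal matrix of the degrees $d_z$ $(z\in Y)$, and write
$$D^{-1/2}J^{\mathsf T}JD^{-1/2}=I+E.$$
An isometry of given orientation is determined by the images of two independent
points. So two distinct elements of $Y$ are both incident to at most one
$g\in A$. It follows that the row of $E$ belonging to $z$ has at most
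$(n-1)d_z$ nonzero entries, and that the square of each of them is at most
$1/(Nd_z)$. Thus $\operatorname{tr}E^2\le n|Y|/N$. The dimension of $\ker J$ is
the multiplicity of the eigenvalue $-1$ of the symmetric matrix $E$, which is at
most $\operatorname{tr}E^2$. \eop

\pfof{Lemma \ref{l2}} Apply Lemma \ref{l3} with $N=8n^2$. Put
$Z^\pm=Z(A^\pm)$, $Z=Z^+\cup Z^-$ and $\Delta=|Z^+\,\triangle\,Z^-|$. To every
point $x$ occurring in $Z$ we assign an indeterminate $\xi_x$, with
$\xi_x=\xi_y$ if and only if $x=\pm y$. Each indeterminate belongs to at most
$2n$ elements of $Z$. Consider the following system for a function
$v\colon Z\to\Q(\xi)$:
\begin{equation}\label{e6}
\sum_{j=1}^nv(j,ga_j)=0\quad(g\in A^+),\qquad
\sum_{j=1}^n\xi_{ga_j}v(j,ga_j)=0\quad(g\in A^-).
\end{equation}

Since $\Q(\xi)$ is infinite, there is a solution $v$ whose support $Y$ contains
the support of every other solution. By Lemma \ref{l4} applied to $A^+$, the
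vector $v$ lies in a subspace defined over $\Q$ of dimension at most
$n|Y|/N+|Z\setminus Z^+|$. This number therefore bounds the transcendence degree
over $\Q$ of the field generated by the values $v(j,x)$. In the same way, the
values $\xi_xv(j,x)$ generate a field of transcendence degree at most
$n|Y|/N+|Z\setminus Z^-|$. The compositum of the two fields contains $\xi_x$
whenever $(j,x)\in Y$. Hence
$$\frac{|Y|}{2n}\le\frac{2n|Y|}{N}+\Delta=\frac{|Y|}{4n}+\Delta,$$
and so $|Y|\le4n\Delta\le N\Delta$. By Lemma \ref{l3}, for every $j$ there is an
element $(j,y_j)\in Z\setminus Y$. The equation $v(j,y_j)=0$ is then a linear
consequence of \eqref{e6}. So it also holds for the solutions with values in any
extension of $\Q(\xi)$.

Next we show that if $w_1,\dots,w_r\in X$ are pairwise independent, then
$\lambda(\gamma w_1),\dots,\lambda(\gamma w_r)$ are defined and multiplicatively
independent for almost every $\gamma\in G$. A relation
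$\prod\lambda(\gamma w_i)^{k_i}=1$ gives a real analytic equation on the
connected group $G$, and there are countably many such relations. So it is
enough to check that none of them holds identically. Suppose that $k_1\ne0$. On
the sphere, take $\gamma_0$ such that $\gamma_0w_1$ is a pole. The functions
$\lambda(\gamma w_i)$ $(i\ge2)$ are continuous at $\gamma_0$, while
$\lambda(\gamma w_1)$ takes every value of $T$ in every neighbourhood of
$\gamma_0$. So the product is not constant. For $\Hy^2$ we use the upper
half-plane model, with $t$ acting by $w\mapsto tw$ and $s(w)=1/\overline w$.
Then $\lambda(w)=|w|^{-2}$. For $\gamma(w)=w+q$ $(q\in\R)$ the product is
$\prod|w_i+q|^{-2k_i}$. This is not constant, because the $|w_i+q|^2$ are
distinct monic irreducible polynomials in $q$.

Consequently, for almost every $\gamma\in G$, the substitution
$\xi_x\mapsto\chi(\lambda(\gamma x))$ embeds $\Q(\xi)$ in $\F$. Put
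$v(j,x)=u_j(\gamma x)$. If $g\in A^+$, then $\gamma g\in G$, and \eqref{e4}
gives the first equation of \eqref{e6}. If $g\in A^-$, then $s\gamma g\in G$,
and \eqref{e4} and \eqref{e2} give
$$0=\sum_ju_j(s\gamma ga_j)=\sum_j\chi(\lambda(\gamma ga_j))\,v(j,ga_j).$$
This is the second equation. Thus $u_j(\gamma y_j)=0$ for almost every $\gamma$,
which means that $u_j$ vanishes almost everywhere. The zero set of $u_j$ is
$T$-invariant. Hence there is a null set $\mathcal N\subset\R$ such that
$u_j(x)=0$ for every $j$ whenever $x_2\notin\mathcal N$.

Finally, let $x\in X$ and $1\le i\le n$. If $x$ is a pole, then $u_i(x)=0$, as
$\chi\not\equiv1$. Otherwise take a $\sigma\in G$ with $\sigma a_i=x$, and rotate
the copy $\sigma K$ about $x$ by the angle $\theta$. For every $j\ne i$, the last
coordinate of the image of $a_j$ has the form $P_j+Q_j\cos(\theta-\theta_j)$ with
$Q_j\ne0$. For almost every $\theta$ all these numbers lie outside $\mathcal N$,
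and then \eqref{e4} gives $u_i(x)=0$. \eop

\pfof{Theorem \ref{t1}} Now $d\ge2$ and $K$ are arbitrary. Changing the
notation, let $a_1,\dots,a_r$ be a maximal set of pairwise independent points of
$K$, chosen so that $c_\varepsilon(a_1)\ne0$. The space $a_1^\perp$ has dimension
$d$. So it has a subspace $E'$ of dimension $d-2$ that meets each of the spaces
$\R a_i+\R a_j$ only in $0$. Let $E$ be the orthogonal complement of $E'$ in
$\R^{d+1}$. Then $X\cap E$ is a copy of $\Sp^2$ or $\Hy^2$ containing $a_1$, and
we choose the coordinates so that $a_1\in L$. Rigid motions of $X\cap E$ extend
to elements of $G$ that act trivially on $E'$. In particular, $T$ acts on $X$.

Write $a_j=\rho_jy_j+e_j$, where $\rho_j>0$, $y_j\in X\cap E$ and $e_j\in E'$. By
the choice of $E'$, the points $y_1,\dots,y_r$ are pairwise independent. Let
$u\colon X\to\F$ be a $\chi$-function satisfying \eqref{e1}. Then
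$$u_j(y)=c(a_j)\,u(\rho_jy+e_j)+c(-a_j)\,u(-\rho_jy-e_j)\qquad(y\in X\cap E)$$
are $\chi$-functions, and $\sum_ju_j(\sigma y_j)=0$ for every rigid motion
$\sigma$ of $X\cap E$. By Lemma \ref{l2},
$$0=u_1(a_1)=\big(c(a_1)+\varepsilon c(-a_1)\big)\,u(a_1),$$
and so $u(a_1)=0$.

Let $\alpha_t$ be given by Lemma \ref{l1} for $w=a_1$. If $f$ is a solution of
\eqref{e1}, then so is $f\circ\sigma$ for every $\sigma\in G$. Hence
$$\sum_t\alpha_tf(\sigma ta_1)=0\qquad(\sigma\in G).$$
On $\Hy^d$ this is an equation of the form \eqref{e3}. On $\Sp^d$ we may replace
$\sigma$ by its product with $-1\in T$. This shows that $f(-x)$, and therefore
$f_\varepsilon$, satisfies the same equation. For $f_\varepsilon$ the terms
belonging to $t$ and $-t$ combine into one term with coefficient
$\alpha_t+\varepsilon\alpha_{-t}$. These coefficients are not all zero, so we
obtain \eqref{e3}. \eop

\begin{remark}
The proof uses that the curvature is nonzero. In $\R^2$ the analogue of
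$\lambda$ is an affine function, and the independence of the elements
$\lambda(\gamma w_i)$ fails.
\end{remark}

\section{Bounded functions}\label{s4}

\begin{theorem}\label{t2}
{\rm (i)} On $\Hy^d$, equation \eqref{e1} has a nonzero bounded solution if and
only if $\sum c_j=0$.

{\rm (ii)} On $\Sp^d$, equation \eqref{e1} has a nonzero bounded solution if and
only if there is an $l\ge0$ such that $\sum c_jY(a_j)=0$ for every spherical
harmonic $Y$ of degree $l$.
\end{theorem}

In the terminology of \cite{BOT}, a finite subset of $\Sp^d$ thus has the
discrete Pompeiu property for bounded functions exactly when it is not a
spherical design of any harmonic index $l\ge1$.

Averaging about a pole goes back to the proofs of Gleason's theorem in
\cite{Gl} and \cite{CKM}. The elimination of terms by difference operators in
the next lemma is classical; compare \cite[Theorem 3.4]{KLV}.

\begin{lemma}\label{l5}
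Let $f$ be a bounded solution of \eqref{e3} that is invariant under a rotation
group. Then $f$ is the restriction to $X$ of a polynomial of degree at most $m$.
If $X=\Hy^d$, then $f$ is constant.
\end{lemma}

\pf We may assume that $m\ge2$, since otherwise $f\equiv0$. Let $R_\Pi$ be the
rotation group, and let $\pi$ be the orthogonal projection onto $\Pi^\perp$.
Then $f=F\circ\pi$, where $F$ is a bounded function on $\Omega=\pi(X)$. The set
$\Omega$ is given by $\kappa(1-\ip zz)\ge0$, together with $z_0>0$ if
$\kappa=-1$. It is convex, and its interior $\Omega^\circ$ is given by the strict
inequality.

There is a frame $(x,u)$ such that $b_k=C_kx+S_ku$, where $(C_1,S_1)=(1,0)$ and
$S_k\ne0$ for $k\ge2$. Since $G$ is transitive on frames, we have
\begin{equation}\label{e7}
\sum_{k=1}^m\beta_kF(C_kp+S_kq)=0
\end{equation}
whenever $(p,q)$ is the projection of a frame. Let $\mathcal U$ be the set of
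pairs $(p,q)\in\Omega^\circ\times\Pi^\perp$ for which the matrix
$$\kappa\begin{pmatrix}1-\ip pp&-\ip pq\\-\ip pq&\kappa-\ip qq\end{pmatrix}$$
is positive definite. For such a pair there are linearly independent
$p',q'\in\Pi$ having this Gram matrix with respect to
$\kappa\ip{\cdot}{\cdot}$, and then $(p+p',q+q')$ is a frame. So \eqref{e7} holds
on $\mathcal U$, with all arguments of $F$ in $\Omega^\circ$. The set
$\mathcal U$ is open, and it contains $(z,0)$ for every $z\in\Omega^\circ$.

Fix $z\in\Omega^\circ$. For $k\ge2$, translating $(p,q)$ by
$(h_k,-C_kh_k/S_k)$ leaves the $k$th term of \eqref{e7} unchanged, and shifts the
argument of the first term by $h_k$. Taking these $m-1$ differences, we obtain
$$\Delta_{h_2}\cdots\Delta_{h_m}F(p)=0$$
for $p$ near $z$ and for all small $h_2,\dots,h_m$. Here
$\Delta_hF(p)=F(p+h)-F(p)$.

A bounded function whose small differences of order $r+1$ vanish near $z$ is a
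polynomial of degree at most $r$ near $z$. This is clear for $r=0$. For $r\ge1$,
the expression $B(h_1,\dots,h_r)=\Delta_{h_1}\cdots\Delta_{h_r}F(p)$ does not
depend on $p$. It is symmetric, bounded, and additive in each small variable, so
it is the restriction of a multilinear form. Subtracting $B(p,\dots,p)/r!$ from
$F$ lowers $r$ by one.

Since $\Omega^\circ$ is connected, $F$ agrees on $\Omega^\circ$ with one
polynomial $P$ of degree at most $m-2$. Then $P$ satisfies \eqref{e7} on
$\mathcal U$, and hence for all $p,q$. A boundary point $z$ of $\Omega$ belongs
to $X$, and $(z,0)$ is the projection of a frame $(z,u)$ with $u\in\Pi$. For
$k\ge2$ we have $C_kz\in\Omega^\circ$, because $S_k\ne0$. Comparing \eqref{e7}
for $F$ and for $P$ at $(z,0)$, we get $F(z)=P(z)$. Thus $f=P\circ\pi$.

If $\kappa=-1$, then $\Omega$ contains the ray $\{rz\colon r\ge1\}$ for every
$z\in\Omega$. The polynomial $P(rz)$ is bounded for $r\ge1$, and so
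$P(z)=P(0)$. \eop

\pfof{Theorem \ref{t2}} The conditions are sufficient: the constants, or the
harmonics of degree $l$, are then solutions. For the converse, let $f$ be a
bounded solution, let $f(x)\ne0$, and let $R$ be a rotation group fixing $x$.
Then $f^R$ is a solution with $f^R(x)\ne0$.

On $\Hy^d$ the function $f^R$ is recurrent by Theorem \ref{t1}. By
Lemma \ref{l5} it is a nonzero constant, and therefore $\sum c_j=0$.

On $\Sp^d$ the condition holds with $l=0$ if $c$ is odd, and with $l=1$ if $c$
is even. In the remaining case both parts of $f^R$ are recurrent by
Theorem \ref{t1}, and they are $R$-invariant. By Lemma \ref{l5}, $f^R$ is a
nonzero polynomial solution. The spaces of spherical harmonics of degree
$l=0,1,\dots$ are pairwise inequivalent irreducible representations of $G$, and
their direct sum is the space of all polynomial functions on $\Sp^d$. The
polynomial solutions form a nonzero invariant subspace, so they include all
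harmonics of some degree. \eop

\section{Steinhaus sets and colorings}\label{s5}

Theorem \ref{t2} already rules out Steinhaus sets in $\Hy^d$. On the sphere it
does not cover configurations such as an orthonormal basis or a regular
simplex, for which \eqref{e1} has nonzero polynomial solutions. The following
theorem covers all cases.

\begin{theorem}\label{t3}
Let $\sum c_j\ne0$, and let $f$ be a solution of \eqref{e1} with finite range.
Then either $f\equiv0$, or $X=\Sp^d$, $c$ is even and $f$ is odd.
\end{theorem}

The idea is to estimate in two ways how often $f$ takes different values at two
points at distance $r$. Lemma \ref{l5} gives, in an averaged sense, an upper
bound of order $r^2$. A nonconstant polynomial average of $f$ would give a lower
bound of order $r$.

\begin{lemma}\label{l6}
Let $f\colon\Sp^d\to\C$ be a recurrent function with finite range, and let $R$ be
a rotation group. Then $f^R$ is constant.
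\end{lemma}

\pf Let $f$ satisfy \eqref{e3}. We may assume that $|f|\le1$. Take $\delta>0$
such that distinct values of $f$ differ by at least $\delta$. The polynomials of
degree at most $m$ form a finite dimensional space. So there is a constant $C_0$
such that, if such a polynomial is bounded by $1$ on $\Sp^d$, then its second
derivatives along great circles are bounded by $C_0$.

By Lemma \ref{l5}, $f^R$ is such a polynomial. Suppose that it is not constant.
Multiplying $f$ by $i$ if necessary, we may assume that
$\psi=\operatorname{Re}f^R$ is not constant. Put
$$h(y)=\M_{t\in R}|f(ty)|^2,\qquad
g_y(z)=\M_{t\in R}\,\overline{f(ty)}\,f(tz).$$
For all $y,z\in\Sp^d$ we have
\begin{equation}\label{e8}
\begin{split}
h(z)+h(y)-2\operatorname{Re}g_y(z)&=\M_{t\in R}|f(tz)-f(ty)|^2\\
&\ge\delta\,\M_{t\in R}|f(tz)-f(ty)|\ \ge\ \delta\,|\psi(z)-\psi(y)|.
\end{split}
\end{equation}

Fix a point $y$ at which the spherical gradient $\nabla\psi(y)$ is nonzero.
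Choose orthonormal vectors $u,u'\in y^\perp$, with $u$ in the direction of the
gradient. Let $R'$ be the rotation group of the plane spanned by $u,u'$. Write
its invariant mean as $\M_\theta$, where $\theta$ is the angle of rotation, and
put
$$z(r,\theta)=y\cos r+(u\cos\theta+u'\sin\theta)\sin r .$$
The function $g_y$ satisfies \eqref{e3}, and $|g_y|\le1$. By Lemma \ref{l5},
$(g_y)^{R'}$ is a polynomial of degree at most $m$. Its value at $z(r,0)$ is an
even function of $r$, which equals $h(y)$ at $r=0$. Therefore
\begin{equation}\label{e9}
|\M_\theta\,g_y(z(r,\theta))-h(y)|\le C_0r^2.
\end{equation}
On the other hand, for $r>0$ we have
$$|\psi(z(r,\theta))-\psi(y)|\ge r|\nabla\psi(y)|\,|\cos\theta|-C_0r^2,$$
and $\M_\theta|\cos\theta|\ge\M_\theta\cos^2\theta=1/2$. Substitute
$z=z(r,\theta)$ in \eqref{e8}, take the mean in $\theta$, and use \eqref{e9}. We
obtain
\begin{equation}\label{e10}
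\M_\theta\,h(z(r,\theta))\ge h(y)+\tfrac12\delta r|\nabla\psi(y)|-C_1r^2,
\end{equation}
where $C_1=(2+\delta)C_0$ does not depend on $y$ or $r$.

We show that \eqref{e10} is incompatible with $0\le h\le1$. There are
$y_*\in\Sp^d$ and $\eta,\rho>0$ such that $|\nabla\psi|\ge\eta$ on the cap
$\{y\colon\ip y{y_*}>1-\rho\}$. Put
$$H(y)=h(y)+\frac3\rho\ip y{y_*}.$$
Then $H(y_*)\ge3/\rho$, while $H\le3/\rho-2$ outside the cap. So every $y$ with
$H(y)>\sup H-1$ lies in the cap. We have
$\M_\theta\ip{z(r,\theta)}{y_*}=\ip y{y_*}\cos r$. Hence, for these points $y$,
inequality \eqref{e10} gives
$$\sup H\ge\M_\theta H(z(r,\theta))\ge H(y)+\tfrac12\delta\eta r-C_2r^2,$$
where $C_2=C_1+3/\rho$. Letting $H(y)$ tend to $\sup H$, we find that
$\delta\eta r/2\le C_2r^2$ for every $r>0$. This is false for small $r$. \eop

\pfof{Theorem \ref{t3}} The case of $\Hy^d$ is contained in Theorem \ref{t2}, so
let $X=\Sp^d$. Since $\sum c_j\ne0$, we have $c_+\not\equiv0$.

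Suppose first that $c$ is not even. Then $f_+$ and $f_-$ are recurrent by
Theorem \ref{t1}, and they have finite range. Let $x\in\Sp^d$, and let $R$ be a
rotation group fixing $x$. By Lemma \ref{l6}, $f^R=(f_+)^R+(f_-)^R$ is constant,
and its value is $f(x)$. As $f^R$ satisfies \eqref{e1}, we have
$f(x)\sum c_j=0$. Thus $f\equiv0$.

If $c$ is even, then $f_+$ is itself a solution of \eqref{e1}, and it is
recurrent. The same argument gives $f_+\equiv0$. \eop

\begin{corollary}\label{c1}
Let $K$ be a subset of $\Sp^d$ or $\Hy^d$ with $n$ points, and let $0<r<n$. A set
that meets $\sigma K$ in exactly $r$ points for every $\sigma\in G$ exists if and
only if $X=\Sp^d$, $K=-K$ and $r=n/2$. In particular, if $n\ge2$ and $K$ is not
a pair of antipodal points, then $K$ has no Steinhaus set.
\end{corollary}

\pf If $S$ is such a set, then $f=1_S-r/n$ is a nowhere vanishing solution of
\eqref{e1} with unit weights. By Theorem \ref{t3}, $X=\Sp^d$, $K=-K$ and $f$ is
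odd. The last condition forces $1-r/n=r/n$. Conversely, if $K=-K$ and $r=n/2$,
then any set containing exactly one point of each antipodal pair will do. \eop

\begin{remark}
By the compactness of $\{0,1\}^X$, the obstruction is always finite. If $K$ has
no Steinhaus set, then finitely many of the copies $\sigma K$ already admit no
set meeting each of them in exactly one point. For an orthonormal basis such
families are the Kochen--Specker sets.
\end{remark}

Shader \cite{Sh} proved that every $2$-coloring of $\R^2$ contains a
monochromatic copy of every right triangle. In \cite{KL} this is deduced from
the discrete Pompeiu property of rectangles. The same deduction now applies in
the other two planes.

\begin{corollary}\label{c2}
Let $ABC$ be a triangle in $\Sp^2$ or $\Hy^2$ inscribed in a circle with
diameter $AB$, of radius less than $\pi/2$ in the spherical case. Then every
$2$-coloring contains a monochromatic triangle congruent to $ABC$.
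\end{corollary}

\pf Let $CC'$ be a diameter of the circle, and put $K=\{A,B,C,C'\}$. The
symmetries of $K$ permute its points transitively, so any three of them form a
triangle congruent to $ABC$. If no such triangle were monochromatic, then each
color class would meet every $\sigma K$ in exactly two points. As $K$ contains
no antipodal points, this contradicts Corollary \ref{c1}. \eop

\section{Complex projective spaces}\label{s6}

The points of $\CP^d$ are the one-dimensional subspaces of $\C^{d+1}$, and the
role of $G$ is played by the unitary group $U(d+1)$. The space $\CP^1$ is the
sphere $\Sp^2$, on which $U(2)$ acts through $SO(3)$, and orthogonal subspaces
correspond to antipodal points. That case is covered by Theorem \ref{t3}. In
higher dimensions there are no exceptions.

\begin{theorem}\label{t4}
Let $d\ge2$, let $a_1,\dots,a_n\in\CP^d$ be distinct, and let $c_1,\dots,c_n$ be
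nonzero complex numbers with $\sum c_j\ne0$. If $f\colon\CP^d\to\C$ has finite
range and satisfies \eqref{e1} for every $\sigma\in U(d+1)$, then $f\equiv0$. In
particular, no finite subset of $\CP^d$ with at least two points has a Steinhaus
set.
\end{theorem}

\pf Let $E\subset\C^{d+1}$ be a two-dimensional subspace, and identify the
projective line $P(E)$ with $\Sp^2$. We first show that the even and odd parts
of the restriction of $f$ to $P(E)$ are recurrent.

Let $U(E)$ act trivially on $E^\perp$, and let $D\subset U(E)$ be the group of
scalar maps of $E$. Let $W$ be the set of $D$-orbits in $\CP^d$. Then
$U(E)/D=SO(3)$ acts on $W$, and $P(E)\subset W$. For $D$-invariant functions,
\eqref{e1} is an $SO(3)$-invariant system of equations on $W$. Fix
$\varepsilon$, and let $u\colon W\to\F$ be a $\chi$-function solving this
system.

Represent a point $y\in\CP^d$ by a unit vector $b+e$, where $b\in E$ and
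$e\in E^\perp$, and put $\rho(y)=|b|$. If $b\ne0$, then
$$\phi_y([b'])=D[b'+e]\qquad(b'\in E,\ |b'|=|b|)$$
defines an $SO(3)$-equivariant map $\phi_y\colon P(E)\to W$ with
$\phi_y([b])=Dy$.

Call $\sigma\in U(d+1)$ {\it regular} if the projections to $E$ of the subspaces
$\sigma a_j$ are nonzero, pairwise distinct and pairwise non-orthogonal. Each of
these conditions holds for some $\sigma$. (If $a_i$ and $a_j$ are orthogonal and
are spanned by the unit vectors $v_i,v_j$, let $\sigma^{-1}E$ be spanned by
$v_i+v_j$ and by a vector orthogonal to both. For a non-orthogonal pair, and for
distinctness, let $\sigma^{-1}E=a_i+a_j$.) By analyticity, the regular elements
form an open set of full measure. If $\sigma$ is regular, then Lemma \ref{l2}
applies to the functions $c_j\,u\circ\phi_{\sigma a_j}$, and it gives
$u(\sigma a_1)=0$. The set of points $\sigma a_1$ with $\sigma$ regular has full
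measure. It is invariant under $U(E)\times U(E^\perp)$, whose orbits are the
level sets of $\rho$. So there is a null set $\mathcal N\subset[0,1]$ such that
$u(y)=0$ whenever $\rho(y)\notin\mathcal N$.

Let $w\in P(E)$, and choose $\sigma$ uniformly at random subject to
$\sigma a_1=w$. For $j\ge2$ we have
$$\rho(\sigma a_j)^2=\cos^2r_j+|v_E|^2\sin^2r_j .$$
Here $0<r_j\le\pi/2$ is the angle between $a_1$ and $a_j$, and $v_E$ is the
projection to $E$ of a uniformly distributed unit vector $v\in w^\perp$. Since
$d\ge2$, this quantity has an absolutely continuous distribution. So for some
$\sigma$ none of the numbers $\rho(\sigma a_j)$ $(j\ge2)$ lies in $\mathcal N$,
and \eqref{e1} gives $u(w)=0$.

Now take $w\in L$, and let $\alpha_t$ be given by Lemma \ref{l1}. For every
$\sigma\in U(E)$ the function $(f\circ\sigma)^D$ is a $D$-invariant solution that
agrees with $f\circ\sigma$ on $P(E)$. Hence $\sum_t\alpha_tf(\sigma tw)=0$. As at
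the end of the proof of Theorem \ref{t1}, it follows that
$(f|_{P(E)})_\varepsilon$ is recurrent.

Finally, let $x\in\CP^d$. Let $R$ be the group of unitary maps that act on $x$ as
scalars and on $x^\perp$ as the identity. If $E\supset x$, then $R$ acts on
$P(E)$ as the group of rotations about $x$. Applying Lemma \ref{l6} to the even
and odd parts of $f|_{P(E)}$, we see that $f^R$ is constant on $P(E)$. These
projective lines cover $\CP^d$, so $f^R\equiv f(x)$. Since $f^R$ satisfies
\eqref{e1} and $\sum c_j\ne0$, we conclude that $f(x)=0$. \eop

\end{document}
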